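\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tp}{^{\mathsf T}}

\title{Every configuration has a rational cover, and the existence problem for geometric $(n_k)$ configurations of prescribed girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

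\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
A combinatorial $(n_k)$ configuration has $n$ points and $n$ lines, each incident with $k$ objects of the other kind.  It is geometric if it can be drawn with straight lines in the real plane, with no incidence lost or gained.  For $k\ge4$ this requires solving an overdetermined system of equations, and even the set of possible values of $n$ has only just been determined for $k=4$.

We show that all obstructions to such a drawing disappear in a finite cover.  For every $k$, every combinatorial $(n_k)$ configuration is covered by a geometric configuration with rational coordinates, and the degree of the cover is $n^{O(k)}$.  The main step is an explicit rational realization of a $4M^3$-fold cover of the plane over $\ZZ/M\ZZ$.  From it we also derive a geometric form of the theorem of Erd\H{o}s and Sachs: connected geometric $(n_k)$ configurations whose Levi graph has girth at least $g$ exist for all $n\ge k^{18g}$.  Apart from the constant $18$ this is best possible, even for combinatorial configurations.

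In the other direction, we prove that for $k\ge9$ the number of degrees of freedom per point decays exponentially with the girth.  We deduce that for $k\ge10$ covers of bounded degree do not suffice, since some $(n_k)$ configurations need degree at least of order $\log n/\log\log n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \emph{combinatorial $(n_k)$ configuration} there are $n$ points and $n$ lines, each point is on $k$ lines, each line has $k$ points, and two lines have at most one point in common.  The configuration is \emph{geometric} if its points and lines can be placed in the real projective plane so that precisely these incidences hold.  Two questions run through the subject \cite{Gru09,PS13}: \emph{for which $n$ and $k$ is there a geometric $(n_k)$ configuration}, and \emph{which combinatorial configurations are geometric?}  A drawing has $4n-8$ parameters up to projectivities and must satisfy $kn$ equations, so from $k=4$ on it can exist only if many incidences are consequences of the others.

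For $k=4$ the first question was closed by Lu \cite{Lu26}, who constructed the missing $(23_4)$ configurations (one of them was found independently by Strinz, as reported there).  For general $k$, Berman, G\'evay and Pisanski \cite{BGP21} proved that all sufficiently large $n$ occur, with a bound that grows faster than exponentially in $k$.  Much less is known about the second question.  The usual constructions obtain their extra incidences from symmetry, from products or from incidence theorems, and these tend to create short cycles in the Levi graph.  A natural test is therefore whether the girth can be large, as it can for combinatorial configurations by the theorem of Erd\H{o}s and Sachs \cite{ES63}.  Boben, Gr\"unbaum, Pisanski and \v{Z}itnik \cite{BGPZ06} realized the smallest $3$-configurations of girth $8$, and the generalized Gray configurations have girth $8$ and $k^k$ points \cite{Gru09}.  Mirzaei, Suk and Verstra\"ete \cite{MSV19} and Suk and Tomon \cite{ST21} constructed sets of points and lines with large girth and many incidences, but these are not regular.  We know of no published geometric $k$-configurations of unbounded girth for any $k\ge4$.

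Our first result answers the second question up to finite covers.  Covers are meant in the usual sense for the Levi graph (Section~\ref{sec:background}).

\begin{theorem}\label{thm:cover}
Let $k\ge2$, and let $\cS$ be an incidence structure with $n$ points whose lines are distinct nonempty sets of at most $k$ points.  Then $\cS$ has a cover of degree at most $4k(k^2n)^{3k}$ that is realizable over $\QQ$.  In particular, every connected combinatorial $(n_k)$ configuration is covered by a connected geometric $k$-configuration with rational coordinates and $n^{O(k)}$ points.
\end{theorem}

This applies, for instance, to the Fano plane, to non-Desarguesian projective planes, to Steiner systems and to finite generalized polygons.  The second result solves the existence problem with prescribed girth, up to a constant in the exponent.

\begin{theorem}\label{thm:girth}
Let $k\ge3$ and let $g\ge6$ be even.  For every $n\ge k^{18g}$ there is a connected geometric $(n_k)$ configuration with rational coordinates whose Levi graph has girth at least $g$.
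\end{theorem}

Counting the vertices near an edge shows that a combinatorial $(n_k)$ configuration of girth at least $g$ has $n>(k-1)^{g/2-1}$.  Together with Theorem~\ref{thm:girth} this gives the following.

\begin{corollary}\label{cor:order}
The least $n$ for which a geometric $(n_k)$ configuration of girth at least $g$ exists, and the least $n$ from which on one always exists, are both $k^{\Theta(g)}$, with absolute implied constants.
\end{corollary}

One might hope that the degree in Theorem~\ref{thm:cover} could be bounded in terms of $k$ alone.  The third result shows that it cannot.

\begin{theorem}\label{thm:lower}
Let $k\ge10$.  For every sufficiently large $n$ there is a connected combinatorial $(n_k)$ configuration all of whose geometric covers have degree greater than
\[
\frac{k-9}{10}\cdot\frac{\log n}{\log\log n}.
\]
\end{theorem}

Theorems~\ref{thm:cover} and~\ref{thm:girth} come from a single lifting theorem, proved in Section~\ref{sec:lift}, which turns any incidence structure defined modulo an integer into a rational one by passing to a cover.  We apply it to arbitrary structures in Section~\ref{sec:cover} and to structures of large girth in Section~\ref{sec:girth}.  Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower} by combining a rigidity estimate with a counting argument.

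\section{Background}\label{sec:background}

All structures are finite.  An \emph{incidence structure} consists of points, lines and an incidence relation.  We identify it with its \emph{Levi graph}, the bipartite graph of the relation, and the words connected, distance, cycle and girth refer to this graph.  Thus a combinatorial \emph{$k$-configuration} is a $k$-regular incidence structure of girth at least $6$.  A \emph{substructure} consists of some of the points, some of the lines and \emph{all} the incidences between them.

\begin{definition}
A \emph{realization} over a field $K$ assigns distinct points and distinct lines of $\PP^2(K)$ to the points and lines of the structure, in such a way that a point lies on a line if and only if they are incident.  A structure is \emph{geometric} if it has a realization over $\RR$, and \emph{rational} if it has one over $\QQ$.
\end{definition}

\begin{definition}
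A \emph{cover of degree $T$} of $\cS$ is an incidence structure $\widetilde\cS$ with a $T$-to-one map onto $\cS$, sending points to points and lines to lines, that maps the neighbours of each vertex bijectively onto the neighbours of its image.
\end{definition}

A cover of a cover is a cover, and the degrees multiply.  The preimage of a substructure is a cover of that substructure, and each component of a cover of a connected structure is again a cover.  A cycle in a cover projects to a closed walk without backtracking, so passing to a cover does not decrease the girth.  In particular a cover of a $k$-configuration is a $k$-configuration.

\begin{definition}
For a positive integer $M$ write $\ZZ_M=\ZZ/M\ZZ$.  The \emph{plane modulo $M$} is the incidence structure $\cA_M$ with points $(x,y)\in\ZZ_M^2$ and lines $[a,b]\in\ZZ_M^2$, incident when $y=ax+b$.
\end{definition}

\section{The lifting theorem}\label{sec:lift}

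\begin{theorem}\label{thm:lift}
For every $M$, the plane $\cA_M$ has a rational cover of degree $4M^3$.  Hence so does every substructure of $\cA_M$.
\end{theorem}

If we fix integer representatives of $x$ and $a$ and let $y$ and $b$ run through $\ZZ$, we get an infinite cover of $\cA_M$ in the rational plane.  Truncating it gives the grid construction of Elekes \cite{Ele02}, and \cite{MSV19} transfers graphs from finite fields to the real plane by a truncation of the same kind.  But truncation destroys regularity near the two ends, and our task is to join the ends to each other.  We shall shift half of the points horizontally by $\theta$ and change half of the slopes by $\eta$, so that the cross term $\theta\eta$ carries one end back to the other.  Four auxiliary indices absorb the unwanted terms $\theta a$ and $\eta x$.

\subsection{The points and the lines}
Put $R=\{0,\dots,M-1\}$, $h=M^2$, $\theta=16M^3$ and $\eta=1/(4M)$, so that $\theta\eta=4h$, and consider the intervals of integers
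\[
I_0=[0,2h),\qquad I_1=[2h,4h),\qquad J_0=[h,3h),\qquad J_1=[-h,h).
\]
A \emph{point symbol} is a tuple $(s;u;v_0,v_1;y)$ with $s\in\{0,1\}$, $u,v_0,v_1\in R$ and $y\in I_s$.  We write $x=v_1-v_0$ and assign to it the point $(X,Y)\in\QQ^2$ with
\begin{equation}\label{eq:point}
X=x+s\theta,\qquad Y=y+\theta u-\eta v_0 .
\end{equation}
A \emph{line symbol} is a tuple $(t;v;u_0,u_1;b)$ with $t\in\{0,1\}$, $v,u_0,u_1\in R$ and $b\in J_t$.  We write $a=u_1-u_0$ and assign to it the line $Y=AX+B$ with
\begin{equation}\label{eq:line}
A=a+t\eta,\qquad B=b+\theta u_0-\eta v .
\end{equation}
Note that $|ax|<h$ for any two symbols.

\begin{lemma}\label{lem:incidence}
Distinct symbols give distinct points and lines.  The point \eqref{eq:point} lies on the line \eqref{eq:line} if and only if
\begin{equation}\label{eq:rule}
u=u_s,\qquad v=v_t,\qquad y=b+ax+4hst .
\end{equation}
\end{lemma}

\begin{proof}
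Since $|x|<M$, the coordinate $X$ determines $s$ and $x$.  The fractional part of $Y$ determines $v_0$, and then $y+\theta u$ determines $y$ and $u$, because $y$ lies in an interval of length $4h<\theta$.  In the same way $A$ determines $t$ and $a$, and $B$ determines $v$, $b$ and $u_0$.  This proves the first assertion.

For the second, observe that $sa=u_s-u_0$ and $tx=v_t-v_0$.  Hence
\[
AX=ax+\theta(u_s-u_0)+\eta(v_t-v_0)+4hst,
\]
and therefore
\[
Y-AX-B=\theta(u-u_s)+(y-b-ax-4hst)+\eta(v-v_t).
\]
The first term is a multiple of the integer $\theta$, the second is an integer of absolute value less than $8h<\theta$, and the third has absolute value less than $1$.  The sum thus vanishes only when all three terms do.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}

\begin{proof}
Send a point symbol to $(x,y)$ and a line symbol to $[a,b]$, both reduced modulo $M$.  A symbol above a given point of $\cA_M$ is obtained by choosing $s$, $u$ and $v_0$ freely, after which there is one choice of $v_1$ and there are $2h/M=2M$ choices of $y$.  So each point has $4M^3$ preimages, and likewise each line.  Since $M$ divides $4h$, the map preserves incidence by \eqref{eq:rule}.  It remains to show that incidences lift uniquely.

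We first fix a point symbol and a line $[\bar a,\bar b]$ of $\cA_M$ through its image.  An incident line symbol above $[\bar a,\bar b]$ must have $u_s=u$, and exactly one $u_{1-s}\in R$ gives $a\equiv\bar a\pmod M$.  Put $z=y-ax$.  By \eqref{eq:rule} we need $b=z-4hst\in J_t$.  If $s=0$, then $z$ lies in $[-h,3h)$, which is the disjoint union of $J_0$ and $J_1$.  If $s=1$, then $z$ lies in $[h,5h)$, which is the disjoint union of $J_0$ and $J_1+4h$.  In both cases there is exactly one choice of $t$ and $b$.  It satisfies $b\equiv y-ax\equiv\bar b\pmod M$, and finally $v=v_t$ is determined.

We next fix a line symbol and a point $(\bar x,\bar y)$ on its image.  An incident point symbol above $(\bar x,\bar y)$ must have $v_t=v$, and exactly one $v_{1-t}\in R$ gives $x\equiv\bar x\pmod M$.  Put $z=b+ax$, so that we need $y=z+4hst\in I_s$.  If $t=0$, then $z$ lies in $[0,4h)$, the disjoint union of $I_0$ and $I_1$.  If $t=1$, then $z$ lies in $[-2h,2h)$, the disjoint union of $I_0$ and $I_1-4h$.  Again there is exactly one choice of $s$ and $y$, it satisfies $y\equiv\bar y\pmod M$, and $u=u_s$ is determined.

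Thus the symbols form a cover of $\cA_M$, and by Lemma~\ref{lem:incidence} the formulas \eqref{eq:point} and \eqref{eq:line} realize it.  For a substructure of $\cA_M$ we take its preimage.
\end{proof}

\section{Covers of arbitrary configurations}\label{sec:cover}

The modulus in Theorem~\ref{thm:lift} need not be prime.  The zero divisors of $\ZZ_M$ allow us to encode any incidence structure whose points are suitably coloured.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We first pass to a coloured cover.  Call the points of $\cS$ $1,\dots,n$, and for each line $\ell$ choose an injective map $\varphi_\ell\colon\ell\to\ZZ_k$.  Let $\cS'$ have the points $(p,i)$ and the lines $(\ell,j)$, where $i,j\in\ZZ_k$, and let them be incident when $p\in\ell$ and $i=j+\varphi_\ell(p)$.  This is a cover of $\cS$ of degree $k$.  Calling $i$ the colour of $(p,i)$, each line of $\cS'$ has at most one point of each colour, and distinct lines have distinct sets of points.

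We next embed $\cS'$ in a plane $\cA_M$.  Assign the first $k$ primes to the $k$ colours, and let $m_i$ be the least power exceeding $n$ of the prime assigned to $i$.  These primes are at most $k^2$, so $M=\prod_i m_i\le(k^2n)^k$.  By the Chinese remainder theorem there are $\varepsilon_i\in\ZZ_M$ with $\varepsilon_i\equiv1$ modulo $m_i$ and $\varepsilon_i\equiv0$ modulo the other factors.  Send $(p,i)$ to the point $(\varepsilon_i,p\varepsilon_i)$.  Send a line to $[a,0]$, where for each $i$
\[
a\equiv
\begin{cases}
p\pmod{m_i}&\text{if the line contains }(p,i),\\
0\pmod{m_i}&\text{if the line has no point of colour }i.
\end{cases}
\]
Both maps are injective, since $0,1,\dots,n$ are distinct modulo each $m_i$.  The incidence $p\varepsilon_i=a\varepsilon_i$ holds in $\ZZ_M$ if and only if $a\equiv p\pmod{m_i}$, that is, if and only if the line contains $(p,i)$.  So $\cS'$ is a substructure of $\cA_M$.

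By Theorem~\ref{thm:lift}, $\cS$ has a rational cover of degree $4kM^3\le4k(k^2n)^{3k}$.  If $\cS$ is a connected $(n_k)$ configuration, we take a component of this cover and use $n\ge k^2-k+1$.  This completes the proof of Theorem~\ref{thm:cover}.
\end{proof}

\section{Configurations of large girth}\label{sec:girth}

Applying Theorem~\ref{thm:cover} to a combinatorial configuration of girth $g$ gives a geometric one with $k^{O(kg)}$ points.  To reach $k^{O(g)}$ we create the girth directly inside a plane $\cA_M$.  Throughout this section $k\ge3$.

\subsection{Large girth modulo $M$}
The construction is a tower of voltage covers in the sense of \cite{GT87}, in which the voltages are required to be linear along every line.

\begin{proposition}\label{prop:modular}
For every even $g\ge4$ there are an integer $M$ with $k\le M\le k^{2g-4}$ and a set $\cL$ of lines of $\cA_M$ such that
\begin{enumerate}
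\item[(a)] the substructure with points $\{0,\dots,k-1\}\times\ZZ_M$ and lines $\cL$ is $k$-regular of girth at least $g$;
\item[(b)] every prime factor of $M$ is at most $k^{g-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g=4$ take the whole of $\cA_k$.  Let $g\ge6$ and put $g'=2\lceil g/4\rceil$, so that
\[
4\le g'\le g-2,\qquad g\le2g'\le g+2 .
\]
By induction there are $M'$ and $\cL'$ for $g'$; call the resulting structure $\cS'$.  By Bertrand's postulate there is a prime $q$ with $k^{g-3}<q\le2k^{g-3}$, and it does not divide $M'$ by (b).  Put $M=M'q$.  Then (b) holds for $M$, and $M\le k^{2g'-4}k^{g-2}\le k^{2g-4}$.

We first choose a slope $\sigma(\ell)\in\ZZ_q$ for each $\ell\in\cL'$.  Call a cycle of $\cS'$ \emph{short} if its length is less than $g$.  To a short cycle $p_0,\ell_1,p_1,\dots,\ell_r,p_r=p_0$ we attach the linear form
\begin{equation}\label{eq:voltage}
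\sum_{i=1}^r\sigma(\ell_i)\,(x_i-x_{i-1}),
\end{equation}
where $x_i\in\{0,\dots,k-1\}$ is the first coordinate of $p_i$.  Two points of a line have different first coordinates and $q>k$, so all coefficients of \eqref{eq:voltage} are nonzero modulo $q$.  A given line lies on at most $\frac12k^{j-1}$ cycles of length $j$, and hence on fewer than $k^{g-3}<q$ short cycles.  Choose the slopes one at a time.  Each short cycle forbids one value, at the moment when the last of its lines is treated.  We can therefore make all the forms \eqref{eq:voltage} nonzero.

Identify $\ZZ_M$ with $\ZZ_{M'}\times\ZZ_q$, and let $\cL$ consist of the lines that reduce to some $\ell\in\cL'$ modulo $M'$ and to $[\sigma(\ell),\beta]$ modulo $q$, for any $\beta\in\ZZ_q$.  The points of the new structure are the pairs $(p,\gamma)$, where $p=(x,y)$ is a point of $\cS'$ and $\gamma\in\ZZ_q$.  Such a point lies on the line $(\ell,\beta)$ if and only if $p\in\ell$ and $\gamma=\sigma(\ell)x+\beta$.  The new structure is thus a cover of $\cS'$, and so it is $k$-regular.

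Suppose that it has a cycle of length less than $g$.  The projection of this cycle to $\cS'$ is a closed walk without backtracking.  If the walk repeated a vertex, it would split into two closed walks, each containing a cycle, and its length would be at least $2g'\ge g$.  So it is a short cycle.  But then \eqref{eq:voltage} is the total change of $\gamma$ around the original cycle, which is zero, contrary to the choice of $\sigma$.  This proves (a).
\end{proof}

Applying Theorem~\ref{thm:lift} to this structure, which has $kM$ points, and taking a component, we obtain the following.

\begin{corollary}\label{cor:one}
For every even $g\ge6$ there is a connected rational $k$-configuration of girth at least $g$ with at most $4k^{8g-15}$ points.
\end{corollary}

\subsection{Two gluing operations}
To pass from one value of $n$ to all large values we use operations of the kind introduced by Gr\"unbaum under the name of deleted unions \cite[Ch.~3]{Gru09}; see also \cite{BP16}.  We give proofs because we need to control the girth, the field and connectivity.  Fix an even $g\ge6$, and call a $k$-configuration in $\PP^2(\QQ)$ \emph{good} if it is connected and has girth at least $g$.

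A connected $k$-regular bipartite graph has no cut vertex.  Indeed, counting the edges of a component of the graph minus a vertex $v$ from both sides shows that the number of edges joining it to $v$ is a multiple of $k$.

The \emph{type} of a line of a configuration is the set of its $k$ points, regarded as a subset of $\PP^1(\QQ)$ up to rational projectivities.  The type of a point is defined dually.  If $\cC^*$ is the image of $\cC$ under a rational correlation, then a line $\ell$ of $\cC$ and the corresponding point $\ell^*$ of $\cC^*$ have the same type.

\begin{lemma}\label{lem:sum}
Let $\cC$ and $\cC'$ be good, with $n$ and $n'$ points, and let a line $\ell$ of $\cC$ and a point $o$ of $\cC'$ have the same type.  Then there is a good configuration with $n+n'-1$ points, consisting of $\cC-\ell$ and a projective image of $\cC'-o$, in which the incidences between the two parts form a matching between the points of $\ell$ and the lines through $o$.
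\end{lemma}

\begin{proof}
Choose rational coordinates in which $(0{:}0{:}1)$ is on no line through two points of $\cC$.  Since the types agree, a rational projectivity moves $\cC'$ so that $o=(0{:}0{:}1)$ and the $k$ lines through $o$ pass through the $k$ points of $\ell$.  These lines contain no other points of $\cC$.  Now apply to $\cC'$ the map
\[
(x_1{:}x_2{:}x_3)\mapsto(x_1{:}x_2{:}x_3+\alpha x_1+\beta x_2),
\]
which fixes every line through $o$.  For a point other than $o$ and a line not through $o$, taken from different parts, incidence is a nontrivial linear equation in $(\alpha,\beta)$.  Choose rational $\alpha,\beta$ satisfying none of these equations, and delete $\ell$ and $o$.

The resulting graph is $k$-regular, and it is connected because neither part had a cut vertex.  A cycle that meets both parts contains two new edges and a path in $\cC-\ell$ between two points of $\ell$, so its length is at least $2+(g-2)$.  Finally, two of the points or two of the lines cannot coincide in the plane, since they would have the same neighbours and create a cycle of length $4$.
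\end{proof}

\begin{lemma}\label{lem:double}
Let $\cC$ be good, with $n$ points, and let $\ell_1,\ell_2$ be lines at distance at least $g/2+1$ such that $\cC-\{\ell_1,\ell_2\}$ is connected.  Then there is a good configuration with $2n-2$ points, consisting of $\cC-\{\ell_1,\ell_2\}$ and its image under a correlation, in which the only incidences between the two parts join each point of $\ell_1$ or $\ell_2$ to its own image.
\end{lemma}

\begin{proof}
Regard points and lines as column vectors.  For $w\in\QQ^3$ let $W$ be the matrix of $p\mapsto w\times p$, and put
\[
Q=\ell_1\ell_2\tp+\ell_2\ell_1\tp+W,\qquad\text{so that}\qquad\det Q=2(\ell_1\tp w)(\ell_2\tp w).
\]
When $Q$ is invertible it defines a correlation, which sends a point $p$ to the line $Qp$ and a line $m$ to the point $(Q^{-1})\tp m$.

A point $p'$ of $\cC$ lies on $Qp$ when $(p')\tp Qp=0$.  For $p'\ne p$ the left side is a nonconstant function of $w$.  For $p'=p$ it equals $2(\ell_1\tp p)(\ell_2\tp p)$, which vanishes exactly when $p$ is on $\ell_1$ or $\ell_2$.  A line $m'$ of $\cC$ contains the image of $m$ when $m\tp\operatorname{adj}(Q)\,m'=0$.  Since $\operatorname{adj}(W)=ww\tp$, the left side is a polynomial in $w$ with the nonzero quadratic part $(m\tp w)(w\tp m')$.  For a suitable rational $w$ the incidences between $\cC$ and its image are therefore those stated.

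Delete $\ell_1$, $\ell_2$ and their images.  As $\ell_1$ and $\ell_2$ have no common point in $\cC$, the result is $k$-regular, and it is connected.  A cycle meeting both parts contains two new edges and, in each part, a path between two distinct neighbours of the deleted vertices.  Such a path has length at least $g-2$ if its ends are neighbours of the same deleted vertex, and at least $g/2-1$ otherwise.  So the cycle has length at least $g$.  The points and lines are distinct as in Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:girth}}

\begin{proof}
By Corollary~\ref{cor:one} there is a good configuration $\cC$ of girth at least $g+2$ with $n_0\le4k^{8g+1}$ points.  Fix a line $\ell$ of $\cC$, and apply Lemma~\ref{lem:sum} to $\ell$ and the point $\ell^*$ of $\cC^*$.  This gives a good configuration $\cC_1$ with $2n_0-1$ points.

We first find two lines of $\cC_1$ to which Lemma~\ref{lem:double} applies.  The graph $\cC-\ell$ is connected and has minimum degree at least $2$, so an end block of it contains a cycle and at most one cut vertex.  Hence there is a line $\ell_1$ such that $\cC-\{\ell,\ell_1\}$ is connected.  In $\cC^*$ every path of length at most $g/2+1$ is a shortest path, so there is a line $\ell_2$ of $\cC^*$ at distance $g/2$ or $g/2+1$ from $\ell^*$.  A path from $\ell_1$ to $\ell_2$ in $\cC_1$ starts with an edge of $\cC$, and after its last new edge it needs at least $g/2-1$ further edges.  So $\ell_1$ and $\ell_2$ are at distance at least $g/2+1$.  Since $\cC^*-\ell_2$ is connected, each component of $\cC^*-\{\ell^*,\ell_2\}$ contains a neighbour of $\ell^*$ and is thus joined to $\cC-\{\ell,\ell_1\}$.  So $\cC_1-\{\ell_1,\ell_2\}$ is connected, and Lemma~\ref{lem:double} gives a good configuration $\cC_2$ with $4n_0-4$ points.

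We next form chains.  Let $m$ be a line of $\cC$ other than $\ell$ and $\ell_1$, and let $\tau$ be its type.  In each of $\cC_1$ and $\cC_2$, the line $m$ in the first part and its dual point in the second part both have type $\tau$, and they are not incident.  If a good configuration has a line of type $\tau$, we can therefore attach $\cC_1$ or $\cC_2$ to it by Lemma~\ref{lem:sum}, and the result again has a line of type $\tau$.  Starting from $\cC_1$ or $\cC_2$, we obtain good configurations with
\[
1+i(2n_0-2)+j(4n_0-5)
\]
points for all integers $i,j\ge0$ not both zero.  The numbers $2n_0-2$ and $4n_0-5$ are coprime, so every $n\ge8n_0^2$ has this form.  Since $8n_0^2\le128k^{16g+2}\le k^{18g}$, this completes the proof of Theorem~\ref{thm:girth}.
\end{proof}

\section{Rigidity and the degree of a geometric cover}\label{sec:lower}

\subsection{Degrees of freedom}
Given $n$ distinct points and $n$ distinct lines of $\PP^2(\RR)$, choose an affine chart in which the points are $(x_p,y_p)$ and the lines are $y=a_\ell x+b_\ell$.  Let $\Gamma$ be a bipartite graph on them whose edges are incidences, though not necessarily all of the incidences.  An \emph{infinitesimal motion} of $\Gamma$ is a solution in $\RR^{4n}$ of the linearized equations
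\begin{equation}\label{eq:motion}
\dot y_p-a_\ell\,\dot x_p=x_p\,\dot a_\ell+\dot b_\ell\qquad(p\ell\text{ an edge of }\Gamma).
\end{equation}

\begin{theorem}\label{thm:rigid}
If $\Gamma$ is $k$-regular with $k\ge9$ and has girth at least $g$, where $g$ is even, then its infinitesimal motions form a space of dimension at most $4n\cdot0.99^{\,g/2-1}$.
\end{theorem}

The proof begins with a rescaling in the manner of Barthe \cite{Bar98} and Forster \cite{For02}.  The use of such rescalings to bound degrees of freedom is due to Dvir, Garg, Oliveira and Solymosi \cite{DGOS18}.

\begin{proof}
Put $z_p=(\dot x_p,\dot y_p)$ and $z_\ell=(\dot a_\ell,\dot b_\ell)$.  For an edge $e=p\ell$, equation \eqref{eq:motion} reads $\langle\alpha_{p,e},z_p\rangle=\langle\alpha_{\ell,e},z_\ell\rangle$, where $\alpha_{p,e}=(-a_\ell,1)$ and $\alpha_{\ell,e}=(x_p,1)$.  At each vertex $v$ the $k$ vectors $\alpha_{v,e}$ are pairwise linearly independent.

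We first rescale the equations.  For real weights $t=(t_e)$ let
\[
G_v=\sum_{e\ni v}\exp(t_e)\,\alpha_{v,e}\alpha_{v,e}\tp,\qquad
F(t)=\sum_v\log\det G_v-\frac4k\sum_et_e .
\]
By the Cauchy--Binet formula and the inequality of arithmetic and geometric means,
\[
\det G_v=\sum_{\{e,f\}}\exp(t_e+t_f)\det(\alpha_{v,e},\alpha_{v,f})^2\ \ge\ c_v\exp\Bigl(\frac2k\sum_{e\ni v}t_e\Bigr),
\]
where the sum is over pairs of edges at $v$ and $c_v>0$ does not depend on $t$.  So the smooth function $F$ is bounded below, and hence its gradient takes arbitrarily small values.  Put $\omega_{v,e}=\exp(t_e/2)\,G_v^{-1/2}\alpha_{v,e}$.  Then $\partial F/\partial t_e=|\omega_{p,e}|^2+|\omega_{\ell,e}|^2-4/k$, and $4/k<0.45$.  We may therefore fix $t$ so that
\begin{equation}\label{eq:scaled}
\sum_{e\ni v}\omega_{v,e}\omega_{v,e}\tp=I\qquad\text{and}\qquad|\omega_{v,e}|^2\le0.45
\end{equation}
for all $v$ and $e\ni v$.  Let $E$ be the symmetric $4n\times4n$ matrix whose $2\times2$ block at $(v,v')$ is $\omega_{v,e}\omega_{v',e}\tp$ if $e=vv'$ is an edge and zero otherwise.  For a motion, the vectors $\zeta_v=G_v^{1/2}z_v$ satisfy $\langle\omega_{v,e},\zeta_v\rangle=\langle\omega_{v',e},\zeta_{v'}\rangle$ on every edge, and so $E\zeta=\zeta$ by \eqref{eq:scaled}.  The dimension we want is thus at most $\operatorname{tr}E^{2r}$, for any $r\ge1$.

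We next bound the principal submatrix $E_U$ on a vertex set $U$ that induces a tree.  Choose a root, let $\zeta$ be any vector supported on $U$, and write $c_{v,e}=\langle\omega_{v,e},\zeta_v\rangle$ and $\rho=\sqrt{11/9}$.  For an edge $e$ from a vertex $v$ to its parent $v'$ we use
\[
2|c_{v,e}c_{v',e}|\le\rho\,c_{v,e}^2+\rho^{-1}c_{v',e}^2 .
\]
Each vertex has at most one parent, so summing over the edges and applying \eqref{eq:scaled} gives
\[
|\zeta\tp E_U\zeta|\le\bigl(\rho^{-1}+0.45(\rho-\rho^{-1})\bigr)|\zeta|^2=\sqrt{0.99}\;|\zeta|^2 .
\]
Finally take $r=g/2-1$.  The ball $U$ of radius $r$ about a vertex $v$ induces a tree and contains every closed walk of length $2r$ from $v$.  So the two diagonal entries of $E^{2r}$ at $v$ are those of $E_U^{2r}$, and each is at most $0.99^r$.  Summing over the $2n$ vertices completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}
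We use the B\'ezout inequality in the following form \cite{Hei83}.  If $V\subseteq\CC^N$ is an algebraic set and $\deg V$ denotes the sum of the degrees of its irreducible components, then $\deg(V\cap\{f=0\})\le2\deg V$ for every polynomial $f$ of degree two.  The way we apply it is the standard count of zero patterns; compare \cite{RBG01}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $k\ge10$, let $n\to\infty$, and let $T_0$ be the bound in the statement.  Let $g$ be the largest even integer with $9^{18g}\le n$, and let $\Gamma_0$ be a connected $(n_9)$ configuration of girth at least $g$, as given by Theorem~\ref{thm:girth}.  An \emph{extension} is a combinatorial $(n_k)$ configuration on the same labelled vertices that contains every edge of $\Gamma_0$.  All extensions are connected.

We first show that there are at least $n^{(k-9-o(1))n}$ extensions.  Add to $\Gamma_0$ a sequence of $k-9$ independent uniformly random perfect matchings between points and lines, and call a cycle of the resulting multigraph \emph{bad} if it has length $2$ or $4$.  A bad cycle can be traversed so that its last edge is random.  There are $O(n)$ ways to choose its first vertex and to say which edge of $\Gamma_0$ or which matching each step follows, and the last edge closes the cycle with probability at most $1/(n-3)$.  So the expected number of bad cycles is $O(1)$, and at least half of the $(n!)^{k-9}$ sequences have $O(1)$ of them.

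Given an added edge $p\ell$ on a bad cycle, choose an edge $p'\ell'$ of the same matching that lies on no bad cycle and is at distance at least $4$ from $p\ell$, and replace the two by $p\ell'$ and $p'\ell$.  A cycle through just one of the new edges has length greater than $4$, and a $4$-cycle through both would require $p'\ell'$ to have been a double edge.  So the number of bad cycles decreases, and $O(1)$ such switches produce an extension.  Each extension is the union of $\Gamma_0$ with at most $(k!)^n$ sequences of matchings, and each of these is reached from $n^{O(1)}$ sequences.  This gives the stated count.

We next count the extensions that have a geometric cover of a given degree $T\le T_0$.  Label each fibre of the cover by $1,\dots,T$.  The edges above $\Gamma_0$ form a $9$-regular graph $\widetilde\Gamma_0$ of girth at least $g$, for which there are at most $(T!)^{9n}$ possibilities; fix one.  Consider the $m=(nT)^2$ quadratic polynomials $y_p-a_\ell x_p-b_\ell$ on $\CC^{4nT}$, one for each point $p$ and line $\ell$ of the cover.  Let $V$ be the common zero set of the $9nT$ of them that correspond to edges of $\widetilde\Gamma_0$, so that $\deg V\le2^{9nT}$.  A realization of the cover gives a real point $z\in V$.  The set of polynomials that vanish at $z$ determines the cover, and hence the extension.

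The kernel of the Jacobian matrix of the equations of $V$ at $z$ is given by \eqref{eq:motion}.  By Theorem~\ref{thm:rigid}, every component of $V$ through $z$ has dimension at most
\[
D=4nT_0\cdot0.99^{\,g/2-1}=O(n^{1-\delta})
\]
for some $\delta>0$.  Start with such a component.  As long as one of the $m$ polynomials vanishes at $z$ but not on the whole current variety, intersect with its zero set and pass to a component through $z$.  After at most $D$ steps we reach an irreducible variety on which exactly those polynomials vanish identically that vanish at $z$.  By the B\'ezout inequality, the varieties obtainable in $j$ steps, over all $z$, have total degree at most $(2m)^j\deg V$.  So $\widetilde\Gamma_0$ accounts for at most $2^{9nT}(2m+1)^D=2^{9nT}e^{o(n)}$ extensions.

Summing over $\widetilde\Gamma_0$ and $T$, and using $\log(2T_0)\le\log\log n$, the number of extensions with a geometric cover of degree at most $T_0$ is at most
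\[
T_0\,(2T_0)^{9nT_0}\,e^{o(n)}\le n^{(0.9(k-9)+o(1))n}.
\]
This is smaller than the number of extensions, which completes the proof of Theorem~\ref{thm:lower}.
\end{proof}

\section{Discussion and future work}\label{sec:future}

Theorem~\ref{thm:cover} shows that a property inherited by covers cannot prevent realizability: if some combinatorial $k$-configuration has it, then so does a rational one.  Theorem~\ref{thm:girth} makes this quantitative for the girth.  Theorem~\ref{thm:lift} also bears on the finite-field search of \cite{Lu26}, in which most of the configurations found modulo a prime did not lift to characteristic zero.  They all lift after passing to a cover, though the covers are far too large to say anything about the smallest $(n_5)$ configurations.

We have not determined the degree that is really needed.  The lower bound of Theorem~\ref{thm:lower} is roughly the logarithm of the upper bound of Theorem~\ref{thm:cover}.

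\begin{question}\label{q:degree}
For fixed large $k$, are there $(n_k)$ configurations whose geometric covers all have degree $n^{\Omega(k)}$?  Do covers of bounded degree suffice for $k=4$?
\end{question}

The constant $18$ in Theorem~\ref{thm:girth} has not been optimized.  Straight lines do cost something, since for $g=6$ projective planes give combinatorial configurations with about $k^2$ points, whereas the Szemer\'edi--Trotter theorem \cite{SzT83} forces a geometric one to have $\Omega(k^3)$.

\begin{question}\label{q:cages}
For fixed $k\ge4$ and $g\to\infty$, do the smallest geometric and the smallest combinatorial $k$-configurations of girth $g$ have the same exponential rate of growth?
\end{question}

\end{document}
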